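\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\exc}{\mathrm{exc}}

\title{Random Walk Cuckoo Insertion near the Load Threshold:\\ The Exponent is One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuckoo hashing stores every item in one of $k\ge3$ random locations of a table of size $n$, and works up to a load threshold $c_k^*$. The standard way to insert an item is to evict other items along a random walk. This is known to take constant expected time at each fixed load below $c_k^*$. We determine how the amortized cost grows as the distance $\eps$ to the threshold tends to $0$, for every $k\ge3$. On any oblivious sequence of $\Theta(n)$ deletions and insertions of new items that keeps the load at most $c_k^*-\eps$, the walk makes at most $\eps^{-1-o(1)}$ moves per operation in expectation.

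The exponent is optimal. When random deletions alternate with insertions, every algorithm that has to find vacated locations by probing needs $\Omega(1/\eps)$ probes per insertion. In this setting, therefore, neither labels nor breadth first search can beat the random walk by more than a factor $\eps^{-o(1)}$. The proof charges long walks to the entropy of the allocation, by means of a Hardy inequality on the space of allocations.
\end{abstract}

\section{Introduction}

A hash table maintains a changing set of items so that any of them can be found quickly. In \emph{cuckoo hashing}, introduced by Pagh and Rodler~\cite{PR} and extended to more than two choices by Fotakis, Pagh, Sanders and Spirakis~\cite{FPSS}, the table has $n$ locations, each holding at most one item. An item $x$ has $k\ge3$ choices $h_1(x),\dots,h_k(x)$ and must be stored at one of them. As usual, we take all choices to be independent and uniform. A lookup or a deletion examines only $k$ locations, so the difficulty lies in insertion.

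\emph{Random walk insertion} places the new item at one of its choices, picked at random. If that location was occupied, its occupant is evicted and is placed at a random one of its other $k-1$ choices. This continues until a free location is reached. Each placement is a \emph{move}.

We describe the choices by a bipartite multigraph $G$, which has an edge $(x,i)$ between the item $x$ and the location $h_i(x)$ for each $i$. An \emph{allocation} is a matching in $G$; it need not cover every item. The \emph{load} is the number of items divided by $n$. The largest feasible load is known. Let
\[
g(\xi)=\frac{\xi(1-e^{-\xi})}{1-e^{-\xi}-\xi e^{-\xi}},
\]
which is the mean of a Poisson variable $\Po(\xi)$ conditioned to be at least $2$.

\begin{theorem}[\cite{DGM,FP,FM}]\label{thm:threshold}
Let $k\ge3$, let $\xi^*$ solve $g(\xi^*)=k$, and let $c_k^*=\xi^*/\bigl(k(1-e^{-\xi^*})^{k-1}\bigr)$. With high probability, an allocation of all of $\lfloor cn\rfloor$ items exists if $c<c_k^*$, and does not exist if $c>c_k^*$.
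\end{theorem}

Khosla and Anand~\cite{KA} showed that their label-based \emph{local search allocation} (LSA) fills a table to load $c_k^*-\eps$ in time $O(n)$. Bell and Frieze~\cite{BF} later showed that a random walk insertion at this load takes expected time $O(1)$. Both bounds hide a function of $\eps$. That function describes the trade-off between space and time, and it is the subject of this paper.

\subsection{More on Related Work}

Polylogarithmic bounds for the random walk were proved in~\cite{FMM,FPS}. Constant bounds were obtained by Frieze and Johansson~\cite{FJ} when $k$ is large in terms of the load, by Walzer~\cite{Wal} below the peeling threshold, and by Bell and Frieze~\cite{BF} at all loads below $c_k^*$. The last result is the closest to ours, and we use it in the proof. We know of no published explicit bound in terms of $\eps$ for a fixed $k\ge3$.

A cost inversely proportional to the spare capacity has been the expected answer since~\cite{FPSS,DW}. Bounds of this kind have been proved for other algorithms, in tables where the number of choices or the bucket size grows as the table gets fuller. At load $1-\delta$, Kuszmaul and Mitzenmacher~\cite{KM} obtain expected time $O(1/\delta)$ with $\lceil\ln(1/\delta)+\alpha\rceil$ choices, for any fixed $\alpha>0$ and small $\delta$. Bell and Kuszmaul~\cite{BK} give a modified eviction rule for two choices and large buckets. Krapivin and Kuszmaul~\cite{KK} reach time $O(\log(1/\delta))$ with correlated choices, by moving items during deletions as well. None of these results concerns the plain random walk, or a fixed $k$ as the load approaches $c_k^*$.

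Our proof borrows several ideas. The state space is that of the Markov chains on near-perfect matchings studied by Jerrum and Sinclair~\cite{JS}. Bounding a Dirichlet form by the growth of entropy is the method of Guo, Papanicolaou and Varadhan~\cite{GPV}. Goel, Kapralov and Khanna~\cite{GKK} observed that an alternating walk weighted by a fractional perfect matching finds a free vertex quickly, whatever the current matching is. Our weights come from belief propagation, which Lelarge~\cite{Lel} applied to load thresholds; the identity that they satisfy is the optimality condition for the Bethe permanent, see Vontobel~\cite{Von}. The intuition behind our lower bound is described in the introduction of~\cite{KK}.

\paragraph{Notations.} The number $k$ is fixed, and $\eps$ is fixed and small in terms of $k$. With high probability (whp) means with probability tending to $1$ as $n\to\infty$. The letter $C$ denotes positive constants that depend only on $k$ and may change from line to line. Logarithms are natural and $H$ is Shannon entropy. A \emph{sequence of operations} starts from the empty table and consists of insertions and deletions. It is chosen independently of the hash functions, and no item is inserted twice. A deletion simply erases the item from its location.

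\subsection{Our Contribution}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and let $\eps>0$ be sufficiently small. Consider a sequence of $N=O(n)$ operations during which the load is at most $c_k^*-\eps$, and let $S$ be the total number of moves made by random walk insertion. There is an event $\mathcal G$, determined by the hash functions and of probability tending to $1$, such that for large $n$
\[
\E[S\,\one_{\mathcal G}]\le(n+N)\cdot\frac1\eps\cdot\exp\bigl(C(\log\log(1/\eps))^2\bigr).
\]
The constant $C$ depends only on $k$, and in particular not on $N/n$.
\end{theorem}

Some event $\mathcal G$ is needed, since with positive probability no allocation exists.

For the lower bound, consider the \emph{alternating workload}: insert $\lfloor(c_k^*-\eps)n\rfloor$ items, and then alternately delete a uniformly random item and insert a new one. A \emph{probing algorithm} may use any amount of memory and computation. It must probe a location to move an item into or out of it, and it learns that a location has been vacated by a deletion only by probing that location. The random walk and breadth first search are probing algorithms. So is LSA, if a deletion resets only the label of the vacated location.

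\begin{theorem}\label{thm:lower}
For every $k\ge3$ there is $C_0$ such that the following holds for small $\eps$. In the alternating phase of the above workload, any probing algorithm whp makes at least $n/C_0$ probes during any given block of $\lceil C_0\eps n\rceil$ insertions.
\end{theorem}

\begin{corollary}
For every $k\ge3$, over $\Theta(n)$ operations of the alternating phase, the expected amortized cost of random walk insertion, conditioned on $\mathcal G$, is $\eps^{-1+o(1)}$ as $\eps\to0$. No probing algorithm is faster by more than a factor $\eps^{-o(1)}$.
\end{corollary}

Earlier analyses up to the threshold follow one walk through an arbitrary allocation, using the expansion of $G$. Near the threshold a walk has to cross about $\log(1/\eps)$ layers around the free locations. A constant factor lost in each layer changes the exponent, so we need an argument with no such loss.

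We prove Theorem~\ref{thm:main} in two steps. First we regard an insertion as a walk on a graph whose vertices are whole states of the table. If $f(\sigma)^2$ is the expected number of moves made from the state $\sigma$, then the Dirichlet form $\En(f)$ is bounded by the gain in entropy of the allocation. An allocation has entropy $O(n)$, and it follows that $\En(f)=O(\log(1/\eps))$ on average. Second, we show that, up to a small error term, $\|f\|^2\le\eps^{-1-o(1)}\En(f)$ for every function $f$. The left side is the expected insertion time. For this step we compare the algorithm with a weighted walk that is used only in the analysis. Its weights are chosen so that it finds free locations quickly in every allocation, and so that the comparison loses nothing from layer to layer.

\section{Random Walk Insertion and its Analysis}

Algorithm~\ref{alg} is the procedure that we analyse.

\begin{algorithm}[h]
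\caption{Insert$(x)$}\label{alg}
\begin{algorithmic}[1]
\STATE Choose $i$ uniformly from $\{1,\dots,k\}$.
\WHILE{$h_i(x)$ is occupied, say through the edge $(x',i')$}
\STATE Replace $(x',i')$ by $(x,i)$ in the allocation.
\STATE Set $x\leftarrow x'$ and choose $i$ uniformly from $\{1,\dots,k\}\setminus\{i'\}$.
\ENDWHILE
\STATE Add $(x,i)$ to the allocation.
\end{algorithmic}
\end{algorithm}

Throughout this section $c=c_k^*-\eps/2$, and $G$ is the graph of a set $X$ of $m=\lfloor cn\rfloor$ items. We use the following result only to cut off very long walks. Its constant will not enter our bound.

\begin{theorem}[Bell and Frieze {\cite[Theorem 1.1 and Section 2.1]{BF}}]\label{thm:BF}
For $k\ge3$ and $c<c_k^*$ there are a constant $C_c$ and a property $\mathcal A$ that $G$ has whp, such that the following holds. Suppose that $x\in X$ is inserted into an allocation of some of the other items of $X$, and that this allocation is independent of the choices of $x$. Then the number $T$ of moves satisfies $\P(\mathcal A\text{ and }T>t)\le C_ct^{-3}$ for all $t\ge1$.
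\end{theorem}

\subsection{States and Entropy}

A \emph{state} is a pair $\sigma=(x,A)$, where $A$ is an allocation that does not cover $x$. We call $x$ the \emph{homeless} item. The state has $k$ \emph{ports} $(\sigma,i)$. Let $A^i$ be obtained from $A$ by removing the edge at $h_i(x)$, if there is one, and adding $(x,i)$. If $h_i(x)$ is free in $A$, the port is an \emph{exit}. Otherwise $h_i(x)$ is occupied through an edge $(x',i')$, and we \emph{link} $(\sigma,i)$ to the port $((x',A^i),i')$. This relation is symmetric. An insertion leaves its first state through a random port. It leaves each later state through a random port other than the one by which it arrived, and it ends at an exit.

For a real function $f$ on the states, put
\[
\En(f)=\sum_{\text{links }\sigma\sigma'}\bigl(f(\sigma)-f(\sigma')\bigr)^2+\sum_{\text{exits }(\sigma,i)}f(\sigma)^2,
\qquad
\|f\|_U^2=\sum_{(x,A):\,x\in U}f(x,A)^2 ,
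\]
where $U\subseteq X$, and write $\|f\|=\|f\|_X$.

\begin{lemma}\label{lem:entropy}
Fix $G$ and run the walk from a random state $\sigma_0$. Allow it to be stopped on arrival at a state, by any rule that does not look at its future choices. Let $T$ be the number of moves, and assume $\E T<\infty$. Let $A'$ be the allocation when the walk ends, and let $f(\sigma)\ge0$ be such that $f(\sigma)^2$ is the expected number of moves made from $\sigma$. Then $\|f\|^2=\E T$ and
\[
\En(f)\le C\bigl(H(A')-H(\sigma_0)+\log m+\log\E T+2\bigr).
\]
\end{lemma}

\begin{proof}
For a port $z=(\sigma,i)$, let $O(z)$ be the expected number of departures through $z$, and $I(z)$ the expected number of arrivals through $z$ after which the walk continues. Let $\Gamma(z)$ be the probability that the walk is stopped on arriving through $z$, and let $\pi(z)=\P(\sigma_0=\sigma)/k$. Then
\[
O(\sigma,i)=\pi(\sigma,i)+\frac1{k-1}\sum_{l\ne i}I(\sigma,l).
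\]
Moreover $O(z')=I(z)+\Gamma(z)$ if $z$ and $z'$ are linked, and $I=\Gamma=0$ at exits. Let $\kappa(u,v)=u\log(u/v)-u+v$, which is at least $(\sqrt u-\sqrt v)^2$, and put
\[
D_\sigma=\frac1{k-1}\sum_{(l,i):\,l\ne i}\kappa\bigl(I(\sigma,l),O(\sigma,i)\bigr).
\]
Expanding, with the sums on the right taken over all ports,
\[
\sum_\sigma D_\sigma=\sum I\log I-\sum O\log O+\sum\pi\log O+1 .
\]
Since $(I+\Gamma)\log(I+\Gamma)\ge I\log I+\Gamma\log\Gamma$, the first two terms total at most
$-\sum\Gamma\log\Gamma-\sum_{\text{exits}}O\log O$. This is the entropy of the port at which the walk ends. That port is determined by $A'$, one item and one index, so its entropy is at most $H(A')+\log(km)$. By Jensen's inequality,
\[
\sum\pi\log O\le\sum\pi\log\pi+\log\sum O=-H(\sigma_0)-\log k+\log\E T .
\]
Hence $\sum D_\sigma\le H(A')-H(\sigma_0)+\log m+\log\E T+1$.

As $k\ge3$, the pairs $(l,i)$ with $l\ne i$ form a connected bipartite graph. So the $2k$ numbers $\sqrt{I(\sigma,l)}$ and $\sqrt{O(\sigma,i)}$ are all within $C\sqrt{D_\sigma}$ of one another, and thus of $f(\sigma)/\sqrt k$. For linked ports $z,z'$ of $\sigma,\sigma'$ we have $(\sqrt{O(z')}-\sqrt{I(z)})^2\le\Gamma(z)$. Therefore $(f(\sigma)-f(\sigma'))^2\le C(D_\sigma+D_{\sigma'}+\Gamma(z))$. At an exit $I=0$, so $f(\sigma)^2\le CD_\sigma$. Summing gives $\En(f)\le C(\sum D_\sigma+1)$.
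\end{proof}

\subsection{Small Sets and Peeled Items}

\emph{Peeling} proceeds in rounds. In each round we remove every item that has an edge which is the only remaining edge at its location. The first such edge of the item is its \emph{private edge}. The items that are never removed, together with their locations, form the \emph{core}.

Let $\xi$ be the largest solution of $kc=\xi/(1-e^{-\xi})^{k-1}$. We record some estimates. The derivative of $g$ is a variance divided by $\xi$, so it is positive. Also $g(u)=u+u^2/(e^u-1-u)<u+1$ for $u\ge2$, which gives $\xi^*>k-1$. For $\xi\ge k-1$,
\begin{equation}\label{eq:sub}
\rho:=\frac{(k-1)\xi}{e^\xi-1}\le\frac4{e^2-1}<\frac23,
\qquad
kc(k-1)e^{-\xi}\le\frac6{e^2}<\frac56 .
\end{equation}
The logarithmic derivative of $\xi/(1-e^{-\xi})^{k-1}$ is $(1-\rho)/\xi$. So for small $\eps$ we have $k-1<\xi<\xi^*$ and
\begin{equation}\label{eq:slack}
\eps/C\le1-g(\xi)/k\le C\eps .
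\end{equation}

We use two standard facts. First, for each fixed $r$, the empirical distribution of the radius-$r$ neighbourhoods in $G$ converges in probability to that of a Galton--Watson tree. In this tree a location has $\Po(kc)$ child items, and an item has $k-1$ child locations, or $k$ if it is the root. Second, whp the core has $(\P(\Po(\xi)\ge2)+o(1))n$ locations, and $g(\xi)/k+o(1)$ times as many items~\cite{Mol}; see also~\cite{DGM}. These proportions are the limits, as $r\to\infty$, of those that survive $r$ rounds in the tree, and any fixed number of rounds is a local operation. So the convergence still holds when each item is labelled by the round in which it is removed, with label $\infty$ in the core.

In the tree, call a location \emph{alive} if it has an alive child, and an item alive if all its children are alive. We take the largest set of vertices satisfying these rules, and call the others \emph{dead}. A location has $\Po(\xi)$ alive children, and the root item is in the core exactly when it is alive. Seen from one of its items, the core is therefore the tree in which a location has $\nu$ children, where $\nu$ is $\Po(\xi)$ conditioned to be positive.

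\begin{lemma}\label{lem:ball}
For fixed $r\ge1$ and $\delta>0$, whp every set $B$ of at most $\delta n$ vertices of $G$ has at most $C^r\sqrt\delta\,n$ vertices within distance $r$.
\end{lemma}

\begin{proof}
The $r$-balls around vertices of $B$ that have size at most $\delta^{-1/2}$ cover at most $\sqrt\delta\,n$ vertices. Any other vertex within distance $r$ of $B$ has a $2r$-ball of size more than $\delta^{-1/2}$. In the tree such a ball has expected size at most $C^r$. Markov's inequality and local convergence give the claim.
\end{proof}

The next lemma allows us to neglect any sufficiently small set of items.

\begin{lemma}\label{lem:small}
There is $a=a(k)$ such that whp, for every set $B$ of at most $\eps^an$ items and every $f$,
\[
\|f\|_B^2\le C\En(f)+\eps^2\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The expected number of sets of $s$ items with fewer than $(k-\frac43)s$ distinct locations is at most $(en/s)^s2^{ks}(ks/n)^{4s/3}\le(C(s/n)^{1/3})^s$. So there is $\delta_0=\delta_0(k)>0$ such that whp no such set exists with $s\le\delta_0n$.

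Let $U$ be a set of at most $\delta_0n$ items. Between any $U'\subseteq U$ and any set $V'$ of locations there are then at most $\frac43|U'|+|V'|$ edges. By Hall's theorem we can divide each edge at $U$ fractionally between its two ends, so that an item receives at most $\frac43$ in total and a location at most $1$.

Consider a link between states $\sigma,\sigma'$ whose homeless items are in $U$. It corresponds to two edges at the same location. The two items receive shares of these edges that add up to at least $1$. So we can split the link into parts $\omega$ and $1-\omega$, owned by $\sigma$ and $\sigma'$, in such a way that each state owns at most $\frac43$ in total. With $\tau=1.1$,
\[
2f(\sigma)f(\sigma')\le\Bigl(\omega\tau+\frac{1-\omega}\tau\Bigr)f(\sigma)^2+\Bigl((1-\omega)\tau+\frac\omega\tau\Bigr)f(\sigma')^2 .
\]
Summed over the links, the coefficient of each $f(\sigma)^2$ is at most $\frac43\tau+(k-\frac43)/\tau\le k-\frac1{100}$. Thus $\|f\|^2\le100\,\En(f)$ for every $f$ that vanishes when the homeless item is outside $U$.

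Now let $U_j$ be the set of items within distance $2j$ of $B$, and let $m_j=\|f\|_{U_j}^2$. If $|U_j|\le\delta_0n$, apply the last inequality to the restriction of $f$ to $U_j$. On the links that leave $U_j$ use $f(\sigma)^2\le2(f(\sigma)-f(\sigma'))^2+2f(\sigma')^2$. This gives $m_j\le C(\En(f)+m_{j+1}-m_j)$, and hence $m_j\le\En(f)+\theta m_{j+1}$ with $\theta=C/(C+1)$. Take $r=O(\log(1/\eps))$ with $\theta^r\le\eps^2$. By Lemma~\ref{lem:ball}, $|U_r|\le\delta_0n$ if $a$ is large enough. Iterating $r$ times finishes the proof.
\end{proof}

We fix this value of $a$. Let $X_0$ be the set of items outside the core.

\begin{lemma}\label{lem:peel}
Whp there is a set $B_0\subseteq X_0$ of at most $\eps^an/2$ items such that, for every $f$,
\[
\|f\|_{X_0}^2\le C\log^2(1/\eps)\bigl(\En(f)+\|f\|_{B_0}^2\bigr).
\]
\end{lemma}

\begin{proof}
A \emph{chain} is a walk $x_0,y_0,x_1,y_1,\dots,x_s$ in $G$, with $s\ge0$ and $x_0\in X_0$, that goes from $x_j$ to $y_j$ along the private edge of $x_j$ and leaves $y_j$ along another edge. Each $x_{j+1}$ is removed in an earlier round than $x_j$. Let $B_0$ consist of the items that are the first or last item of more than $L=C\log(1/\eps)$ chains.

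We bound the number of these chains at the root of the tree. If the private edge of $x$ leads to $y$, then $y$ is dead when the tree is rooted at $x$. Otherwise the alive subtree below $y$ would stay in place for as long as $x$ does. So a chain that starts at the root passes only through dead locations. Now follow a chain that ends at the root, moving away from the root. Each location on it is either dead, or has the next item as its only alive child.

All these chains therefore lie in the following subtree. From an item, go to every child with at most one alive child of its own. From a dead location, go to all children. From a location with exactly one alive child, go to that child. A dead location has on average $kc(k-1)e^{-\xi}$ dead grandchildren. A location of the second kind leads to no dead location, and on average to $\rho$ grandchildren of its own kind. By \eqref{eq:sub}, the subtree is a subcritical branching process, uniformly in $\eps$, and its offspring numbers have exponential tails. So its size exceeds $s$ with probability at most $Ce^{-s/C}$. Membership in $B_0$ is determined by a labelled ball of radius $O(L)$. Hence $|B_0|\le\eps^an/2$ whp, if the constant in $L$ is large.

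Let $\sigma$ be a state whose homeless item is in $X_0\setminus B_0$. Keep moving the homeless item along its private edge, until an exit is taken or an item of $B_0$ becomes homeless. The moves follow a chain, so there are at most $L$ of them. By Cauchy--Schwarz, $f(\sigma)^2$ is at most $2L$ times the sum of the terms of $\En(f)$ along this route, plus $2f(\sigma')^2$ if the route stops at a state $\sigma'$. A state on the route and the chain leading to it determine $\sigma$. So each port is used by at most $L$ routes, and at most $kL$ routes stop at any given $\sigma'$. Summing over $\sigma$ proves the lemma.
\end{proof}

\subsection{Balancing the Core}

We now construct the weights of the comparison walk. Fix $0<\zeta\le1$. On the core tree, give each item a value $M$ and each location a value $Y$, computed from the values of its children by
\begin{equation}\label{eq:bp}
M=\Bigl(\zeta+\sum_{j=1}^{k-1}\frac1{Y_j}\Bigr)^{-1},\qquad Y=1+\sum_{i=1}^{\nu}M_i .
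\end{equation}
If we start from $M=0$ and iterate, the values increase to a solution with $1/k\le M\le1/\zeta$. Values of disjoint subtrees are independent. Let $\mu$ be a median of $M$. The next lemma says that almost all values are on the single scale $\mu$. The hypothesis $c<c_k^*$ is used here.

\begin{lemma}\label{lem:scale}
We have $\mu\le C/\eps$. Moreover $\P(M\notin[\mu/K_0,\,K_0\mu])\le\eps^{a+1}$ for some $K_0=\exp(C(\log\log(1/\eps))^2)$. The constants do not depend on $\zeta$.
\end{lemma}

\begin{proof}
\emph{A counting inequality.} Let $\nu^\circ$ be $\Po(\xi)$ conditioned to be at least $2$, and let $M_1,M_2,\dots$ be independent copies of $M$. Put $W=1+\sum_{i\le\nu^\circ}M_i$. We claim that for every $\tau\ge0$,
\begin{equation}\label{eq:count}
\E\sum_{i\le\nu^\circ}\frac{M_i}W\,\one\{M_i>\tau,\ W-M_i>\tau\}\le\frac{g(\xi)}k\,\P(Y>\tau)^k .
\end{equation}
Since $d\,\P(\nu^\circ=d)=g(\xi)\P(\nu=d-1)$, the left side equals
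$g(\xi)\,\E\bigl[\frac M{M+Y_k};\,M>\tau,\,Y_k>\tau\bigr]$. Here $Y_1,\dots,Y_k$ are independent copies of $Y$, and $M$ is computed from the first $k-1$ of them. We have
\[
\frac M{M+Y_k}=\frac{1/Y_k}{\zeta+\sum_{j\le k}1/Y_j},
\]
and $M>\tau$ implies $Y_1,\dots,Y_{k-1}>\tau$. Symmetry in $Y_1,\dots,Y_k$ now gives \eqref{eq:count}.

\emph{Tightness.} We show that $\log(M/\mu)$ is tight, uniformly over $\xi\in[k-1,\xi^*]$ and $\zeta\in(0,1]$. Suppose not. Then, along some sequence of parameters, $\P(M>\tau)$ stays bounded away from $0$ and $1$ while $\log\tau$ ranges over an interval of length tending to infinity. Cut this interval into many long pieces and choose one of least probability. After passing to a subsequence, we obtain levels $\tau$ and numbers $L\to\infty$ such that $\xi$ converges and
\[
\P(\tau/L\le M\le L\tau)\to0,\qquad\P(M>\tau)\to u\in(0,1).
\]
The range of $M$ forces $\tau/L\ge1/k$ and $L\tau\le1/\zeta$.

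Call a value \emph{high} if it exceeds $\tau$. Apart from an event of probability $o(1)$, the following holds in \eqref{eq:bp}. The value $Y$ is high exactly when some $M_i$ is high, and then $Y>L\tau$; and $M$ is high exactly when all $Y_j$ are. In the limit, $v=\P(Y>\tau)$ therefore satisfies
\[
v=\frac{1-e^{-\xi u}}{1-e^{-\xi}},\qquad u=v^{k-1}.
\]
If at least two of $M_1,\dots,M_{\nu^\circ}$ are high, the sum in \eqref{eq:count} is $1-o(1)$, again apart from an event of probability $o(1)$. So \eqref{eq:count} yields
\[
\frac{\P(\Po(\xi u)\ge2)}{\P(\Po(\xi)\ge2)}\le\frac{g(\xi)}k\,uv=\frac{\xi u(1-e^{-\xi u})}{k\,\P(\Po(\xi)\ge2)} .
\]
This says that $g(\xi u)\ge k$. But $\xi u<\xi^*$ and $g$ is strictly increasing, a contradiction.

\emph{Tails.} Let $F(t)$ be either $\P(M>t\mu)$ or $\P(M<\mu/t)$. We claim that for all $t\ge1$ and $L\ge1$,
\begin{equation}\label{eq:square}
F(Lt)\le C_1e^{-L/C_1}+C_1F(t)^2,
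\end{equation}
with $C_1$ depending only on $k$.

For the upper tail, $M\le\min(Y_1,Y_2)$. Since $1\le k\mu$, we also have $\P(Y>Lt\mu)\le\P(\nu>L-k)+\E\nu\cdot F(t)$. Squaring gives \eqref{eq:square}.

For the lower tail, use $1/M=\zeta+\sum_j1/Y_j$ and $1/Y\le\min_i1/M_i$. Expand these relations through every location that has only one child, and stop at locations with at least two children. Let $\Lambda$ be the number of items expanded. It is the total size of a branching process with at most $k-1$ children per individual and mean $(k-1)\P(\nu=1)=\rho<2/3$. So it has an exponential tail. We stop at no more than $(k-1)\Lambda$ locations, and each contributes at most the minimum of two independent copies of $1/M$. As $\zeta\le1/\mu$, it follows that $F(Lt)\le\P(\Lambda>L/k)+k\,\E\Lambda\cdot F(t)^2$. This proves the claim.

Put $\delta_i=e^{-2^i}/(2C_1)$, so that $\delta_{i+1}=2C_1\delta_i^2$. By tightness, $F(t_0)\le\delta_0$ for some constant $t_0$. Applying \eqref{eq:square} with $L=C2^i$ gives inductively $F(t_i)\le\delta_i$, where $t_i=\exp(O(1+i^2))$. Taking $i=O(\log\log(1/\eps))$ proves the second assertion.

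The same bounds give $\E[1/M]\le C/\mu$. Finally, \eqref{eq:count} with $\tau=0$ reads $1-\E[1/W]\le g(\xi)/k$. By \eqref{eq:slack}, $\E[1/M]\ge\E[1/W]\ge\eps/C$. Hence $\mu\le C/\eps$.
\end{proof}

\begin{lemma}\label{lem:weights}
There are $K=\exp(C(\log\log(1/\eps))^2)$ and $\beta\in[\eps/C,\,k]$ such that whp the following holds. There is a set $R$ of core items, called \emph{regular}, that contains all but $\eps^an/2$ of the core items. There are also positive numbers $p(x,i)$, $w_x$ and $b_y$ such that, for all $x\in R$ and $y=h_i(x)$:
\begin{enumerate}
\item[(i)] $\sum_jp(x,j)=1$, \ $p(x,i)\ge1/K$, \ and $\beta/K\le b_y\le K\beta$;
\item[(ii)] $\bigl|w_x\,p(x,i)(1-p(x,i))-b_y\bigr|\le\eps^2b_y$;
\item[(iii)] the sum of $p$ over all edges joining $y$ to regular items is at most $1-\beta/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\zeta=\eps^4$ and $\beta=1/\mu$. Run a large fixed number of iterations of \eqref{eq:bp} on the edges of the core of $G$, starting from $M=0$. Thus $Y(x,i)$ is $1$ plus the sum of $M$ over the other core edges at $h_i(x)$, and the next value of $M(x,i)$ is $1/(\zeta+Z(x,i))$, where $Z(x,i)=\sum_{j\ne i}1/Y(x,j)$. From the final values of $M$ and the corresponding $Y$ and $Z$, define
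\[
w_x=\sum_j\frac1{Y(x,j)},\qquad p(x,i)=\frac1{w_xY(x,i)},\qquad b_y=\Bigl(1+\sum_{\text{core edges }e\text{ at }y}M(e)\Bigr)^{-1}.
\]
Call a core item $x$ regular if the following conditions hold. Each of its locations has at most $K_0$ core edges. All values $M$ on these edges lie in $[\mu/(2K_0),2K_0\mu]$. Finally, $|M(x,i)Z(x,i)-1|\le\eps^2/4$ for every $i$.

For the limiting solution on the tree, $MZ=1-\zeta M$, and $2\zeta K_0\mu$ is much smaller than $\eps^2$. By Lemma~\ref{lem:scale}, and since $\nu$ has a Poisson tail, the root fails the conditions with probability $O(\eps^{a+1})$ once enough iterations are made. Local convergence gives the bound on the number of irregular core items.

Property (i) follows from the first two conditions, with $K$ a suitable power of $K_0$. For a regular edge, dropping the arguments $(x,i)$, we have
\[
w_x\,p(1-p)=\frac1{Y+1/Z},\qquad p=\frac{1/Z}{Y+1/Z},\qquad b_y=\frac1{Y+M}.
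\]
The ratio of $1/Z$ to $M$ is within $\eps^2/2$ of $1$. This gives (ii), and also $p\le(1+\eps^2/2)Mb_y$. So the sum in (iii) is at most $(1+\eps^2/2)(1-b_y)\le1-b_y/2$. Doubling $K$ gives (iii).
\end{proof}

\subsection{Bounding the Number of Moves}

Put $\lambda=\beta/(2K)$, so that $\eps/(CK)\le\lambda\le1/4$. For an allocation $A$, define the \emph{weighted walk} on locations as follows. Suppose that the current location is occupied in $A$ through an edge $(x,i)$ with $x\in R$. Then step to $h_j(x)$ with probability $p(x,j)/(1-p(x,i))$, for $j\ne i$. At any other location the walk stops. This walk does not change $A$. Let $q_s^A(y)$ be the probability that it makes at least $s$ steps from $y$. Then for every $A$ and $s\ge1$,
\begin{equation}\label{eq:decay}
\sum_yq_s^A(y)\le Kn(1-2\lambda)^{s-1}.
\end{equation}
To see this, give a location occupied through a regular edge $(x,i)$ the mass $1-p(x,i)$, which lies in $[1/K,1]$. In one step, every other edge $(x,j)$ of that item carries the mass $p(x,j)$. By (iii), a location occupied through a regular edge $(x',i')$ receives at most $1-2\lambda-p(x',i')$. This is at most $1-2\lambda$ times its original mass. Induction on $s$ gives \eqref{eq:decay}.

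Fix an integer $t$, to be chosen later, and let
\[
\Psi_A(y)=\sum_{s=0}^t(1+\lambda)^sq_s^A(y)\ \ge1 .
\]
Call a state $\sigma=(x,A)$ regular if $x\in R$. For such a state write $p_i=p(x,i)$ and $y_i=h_i(x)$, and put
\[
\psi_i=\Psi_A(y_i),\qquad\psi_i'=\Psi_{A^i}(y_i),\qquad\bar\psi_i=\sum_{j\ne i}\frac{p_j}{1-p_i}\,\psi_j .
\]
We call a regular state \emph{exceptional} if $\psi_i'<(1+\lambda)\bar\psi_i$ for some $i$. Let $\|f\|^2_\exc$ be the sum of $f^2$ over the exceptional states. The following inequality is the main step of the proof.

\begin{proposition}\label{prop:hardy}
Whp, for every $t$ and every $f$,
\[
\|f\|^2\le\frac{K^C}\eps\bigl(\En(f)+\|f\|^2_\exc\bigr).
\]
\end{proposition}

\begin{proof}
Let $\varphi(u,v)=(u-v)/(u+v)$ for $u,v>0$. To each port $(\sigma,i)$ of a regular state assign the flow $b_{y_i}\varphi_i$, where $\varphi_i=\varphi(\psi'_i,\psi_i)$. Suppose that two ports of regular states are linked. They belong to the same location, and the values $\psi,\psi'$ of one are the values $\psi',\psi$ of the other. So they carry opposite flows.

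We first show that there is a constant $C_2$ such that every regular state that is not exceptional satisfies
\begin{equation}\label{eq:div}
\sum_ib_{y_i}\varphi_i\ge\beta K^{-C_2}\Bigl(\lambda+\sum_i\varphi_i^2\Bigr).
\end{equation}
Let $\psi_{\min}$ and $\psi_{\max}$ be the least and greatest of the $\psi_i$, and put $\Delta=1-\psi_{\min}/\psi_{\max}$. A direct calculation gives
\begin{equation}\label{eq:jensen}
\varphi(\bar\psi_i,\psi_i)-\sum_{j\ne i}\frac{p_j}{1-p_i}\varphi(\psi_j,\psi_i)
=\sum_{j\ne i}\frac{p_j}{1-p_i}\cdot\frac{2\psi_i(\psi_j-\bar\psi_i)^2}{(\psi_j+\psi_i)(\bar\psi_i+\psi_i)^2}\ \ge0 .
\end{equation}
Since $k\ge3$, there is an index $i$ such that both $\psi_{\min}$ and $\psi_{\max}$ occur among the $\psi_j$ with $j\ne i$. For this $i$ we have $\bar\psi_i-\psi_{\min}\ge\Delta\psi_{\max}/K$. The term with $\psi_j=\psi_{\min}$ then makes \eqref{eq:jensen} at least $\Delta^2/(4K^3)$.

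Multiply \eqref{eq:jensen} by $p_i(1-p_i)\ge K^{-2}$ and sum over $i$. The double sum $\sum_{i\ne j}p_ip_j\varphi(\psi_j,\psi_i)$ vanishes by antisymmetry. Writing $\varphi_i=\varphi(\bar\psi_i,\psi_i)+e_i$, where $e_i\ge0$ because the state is not exceptional, we obtain
\begin{equation}\label{eq:gain}
\sum_ip_i(1-p_i)\varphi_i\ge\frac{\Delta^2}{4K^5}+\frac1{K^2}\sum_ie_i .
\end{equation}
Next, $|\varphi(\bar\psi_i,\psi_i)|\le\Delta$ and $e_i\le2$, so $\varphi_i^2\le2\Delta^2+4e_i$. Also
\[
e_i\ge\varphi\bigl((1+\lambda)\bar\psi_i,\psi_i\bigr)-\varphi(\bar\psi_i,\psi_i)
\ge\frac\lambda{1+\lambda}\cdot\frac{2\bar\psi_i\psi_i}{(\bar\psi_i+\psi_i)^2}\ge\frac\lambda4(1-\Delta^2).
\]
Hence $\lambda+\varphi_i^2\le3\Delta^2+8e_i$, and the right side of \eqref{eq:gain} is at least $K^{-C}(\lambda+\sum_i\varphi_i^2)$. By (i) and (ii), $w_x\ge\beta/K$ and
\[
\sum_ib_{y_i}\varphi_i\ge w_x\sum_ip_i(1-p_i)\varphi_i-k\eps^2K\beta .
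\]
The last term is negligible, because $\lambda\ge\eps/(CK)$ and $K=\eps^{-o(1)}$. This proves \eqref{eq:div}.

At an exceptional state both sides of \eqref{eq:div} are at most $CK\beta$ in absolute value. Multiplying by $f(\sigma)^2$ and summing over all regular states, we get
\[
\beta K^{-C_2}\sum_\sigma\Bigl(\lambda+\sum_i\varphi_i^2\Bigr)f(\sigma)^2\le\sum_{\sigma,i}b_{y_i}\varphi_if(\sigma)^2+CK\beta\|f\|^2_\exc .
\]
A link between regular states $\sigma$ and $\sigma'$ contributes $b_{y_i}\varphi_i(f(\sigma)^2-f(\sigma')^2)$ to the sum on the right. This is at most
\[
\beta K^{-C_2}\varphi_i^2\bigl(f(\sigma)^2+f(\sigma')^2\bigr)+\beta K^{C_2+2}\bigl(f(\sigma)-f(\sigma')\bigr)^2 ,
\]
and the first term is cancelled by the left side. An exit contributes at most $K\beta f(\sigma)^2$. A link to a state $\sigma'$ that is not regular contributes at most $2K\beta\bigl((f(\sigma)-f(\sigma'))^2+f(\sigma')^2\bigr)$. Therefore
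\[
\lambda\|f\|_R^2\le K^C\bigl(\En(f)+\|f\|^2_{X\setminus R}+\|f\|^2_\exc\bigr).
\]
Let $B$ consist of $B_0$ and the irregular core items, so that $|B|\le\eps^an$. Lemmas~\ref{lem:peel} and~\ref{lem:small} give $\|f\|^2_{X\setminus R}\le K^C(\En(f)+\eps^2\|f\|^2)$. Altogether,
\[
\|f\|^2\le\frac{K^C}\eps\bigl(\En(f)+\|f\|_\exc^2+\eps^2\|f\|^2\bigr).
\]
Since $\eps K^C\le1/2$, the last term can be absorbed into the left side.
\end{proof}

The constant in Proposition~\ref{prop:hardy} does not depend on $t$. We can thus make exceptional states rare at no cost.

\begin{lemma}\label{lem:rare}
For every integer $J\ge1$ and every $\delta>0$ there is $t$ such that whp the following holds for every allocation $A_0$. There are at most $\delta n$ items $x_0$ for which an exceptional state can be reached from $(x_0,A_0)$ in fewer than $J$ moves.
\end{lemma}

\begin{proof}
Call a location $y$ \emph{deep} if $q^{A_0}_{t-J}(y)>(1+\lambda)^{-t-1}$. By \eqref{eq:decay} there are at most $Kn(1-2\lambda)^{t-J-1}(1+\lambda)^{t+1}$ deep locations. The coefficient of $n$ tends to $0$ as $t\to\infty$. By Lemma~\ref{lem:ball} we can choose $t$ so that at most $\delta n/2$ items are within distance $4J+1$ of a deep location. Whp only $o(n)$ items have a cycle in their ball of radius $2J+2t+3$.

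Let $x_0$ be any other item, and let $(x,A)$ be a regular state reached in fewer than $J$ moves. The weighted walk from a location $y_j$ of $x$ moves away from $x$ in a tree. For $i\ne j$ it never meets $y_i$, so its first $t$ steps are the same in $A$ and in $A^i$. Conditioning on the first step from $y_i$ gives
\[
\psi'_i=1+(1+\lambda)\sum_{j\ne i}\frac{p_j}{1-p_i}\bigl(\psi_j-(1+\lambda)^tq_t^A(y_j)\bigr).
\]
The allocations $A$ and $A_0$ agree at all locations at distance more than $2J$ from $x$. After $J$ steps the walk from $y_j$ is at distance $2J+1$ from $x$, and so at a location that is not deep. From then on it is the walk in $A_0$. Hence $q_t^A(y_j)\le(1+\lambda)^{-t-1}$, and $\psi_i'\ge(1+\lambda)\bar\psi_i$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Epochs.} Cut the sequence into epochs of $\ell=\lfloor\eps n/4\rfloor$ operations; the last may be shorter. The number of epochs is bounded as $n\to\infty$. For one epoch, consider the \emph{old} items, present at its start, and the \emph{new} items, inserted during it. Add \emph{dummy} items, which have fresh random choices and are never inserted, to make $m$ items in all.

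Give every item an independent uniform tag from $[0,1]$, and from now on identify items only by their tags. Let $G$ be the graph of the epoch, with the three classes of items marked. Then $G$ does not reveal the order of the insertions. Given $G$ and everything that has happened so far, the next item inserted is uniform among the new items not yet inserted.

By Theorem~\ref{thm:BF}, we can choose $J$ so that $\E[T\,\one\{T>J\}\one_{\mathcal A}]\le1$ for every insertion. We also require $2+2\log J\le J$. Choose $t$ by Lemma~\ref{lem:rare}, with $\delta=\eps/(5J^2)$. Call the epoch \emph{good} if $G$ has the property $\mathcal A$ and satisfies the conclusions of Proposition~\ref{prop:hardy} and Lemma~\ref{lem:rare}. Whp all epochs are good.

We make two changes to the process. In an epoch that is not good, we empty the table and ignore all operations. In a good epoch, a deleted item is left in its location as a \emph{ghost}. A walk that evicts a ghost is stopped and the ghost is discarded. The remaining ghosts are discarded at the end of the epoch. If all epochs are good, neither change affects the moves made.

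\emph{One good epoch.} Condition on a good $G$, and suppose that the epoch has $r\le\ell$ insertions. Let $A_s$ be the allocation, including ghosts, after $s$ of them. For $0\le s<r$, let $T_s$ be the number of moves of the next insertion, and let $f_s$ be the function of Lemma~\ref{lem:entropy}. By Theorem~\ref{thm:BF}, $\E T_s$ is finite for almost every good $G$. The starting state of this insertion has entropy at least $H(A_s)+\log(r-s)$. Also $\log\E T_s\le\eps^2\E T_s+2\log(1/\eps)$. So Lemma~\ref{lem:entropy} gives
\[
\En(f_s)\le C\Bigl(H(A_{s+1})-H(A_s)+\log\frac m{r-s}+\eps^2\E T_s+2\log(1/\eps)+2\Bigr).
\]
Sum over $s$, noting that $\sum_{j\le\ell}\log(m/j)\le\ell\log(em/\ell)$. Then apply Proposition~\ref{prop:hardy} to each $f_s$, and absorb the terms $\eps^2\E T_s$ into the left side. For a constant $C_3$ and a number $Q\le K^C/\eps$, both independent of $G$, we obtain
\begin{equation}\label{eq:epoch}
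\sum_s\E T_s\le Q\Bigl(H(A_r)-H(A_0)+C_3\,\ell\log(1/\eps)+C_3\sum_s\|f_s\|^2_\exc\Bigr).
\end{equation}

The quantity $\|f_s\|_\exc^2$ is the expected number of moves made from exceptional states. By Lemma~\ref{lem:rare}, one of the first $J$ moves of the insertion is of this kind with probability at most $\min\{1,\ell/(J^2(r-s))\}$. Over the epoch, these moves contribute at most $J\cdot(\ell/J^2)(2+2\log J)\le\ell$. After averaging over the good $G$, the later moves contribute at most $\ell$, by the choice of $J$.

\emph{Summing over the epochs.} For the $e$th epoch, let $\Phi_e$ be the conditional entropy of the allocation at its start, given the set of tags and choices of its old items. Define $\Phi$ in the same way at the end of the sequence. Then $0\le\Phi_e\le m\log(k+1)$. The new and dummy items are independent of the starting allocation and the old items, so $H(A_0\mid G)=\Phi_e$.

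The allocation $A_r$ is determined by three things: the set $X^-$ of items deleted in the epoch, the positions of the remaining ghosts, and the starting allocation of the next epoch. The pair $(G,X^-)$ determines the old items of the next epoch. As $|X^-|\le\ell$,
\[
H(A_r\mid G)\le\log\binom m\ell+\ell\log(k+1)+\Phi_{e+1}\le\Phi_{e+1}+C\ell\log(1/\eps).
\]
The graphs $G$ that are not good have probability $o(1)$, and so contribute $o(n)$ to these conditional entropies. Averaging \eqref{eq:epoch} over the good $G$ now shows that the expected number of moves in the $e$th epoch is at most
\[
Q\bigl(\Phi_{e+1}-\Phi_e+C\ell\log(1/\eps)+o(n)\bigr).
\]
The sum over $e$ telescopes. If $\mathcal G_0$ is the event that all epochs are good, we get
\[
\E[S\,\one_{\mathcal G_0}]\le CQ\log(1/\eps)\,(n+N)\le(n+N)\,K^C/\eps .
\]
Finally, let $\mathcal G$ be the event that $\mathcal G_0$ has conditional probability at least $1/2$ given the hash functions of the real items. It holds whp. As $S$ does not depend on the dummy items or the tags, $\E[S\one_{\mathcal G}]\le2\,\E[S\one_{\mathcal G_0}]$.
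\end{proof}

\section{A Matching Lower Bound}

The core has only $O(\eps n)$ spare locations. A long enough block of insertions must therefore reuse a constant fraction of the locations vacated during the block, and these are hidden at random.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor(c_k^*-\eps)n\rfloor$ and $j=\lceil C_0\eps n\rceil$. The block consists of $j$ deletions and $j$ insertions. Call the $m$ items present at its start \emph{old}. Their choices are independent and uniform. Let $V$ be the set of locations of their core. By the core sizes quoted above and \eqref{eq:slack}, there are constants $\gamma>0$ and $C_4$ such that whp $(|V|/n)^k\ge2\gamma$ and the core has at least $|V|-C_4\eps n$ items.

Each deletion removes a new item with probability at most $j/m$, which is small when $\eps$ is small. So whp at least $\gamma j$ new items have all their choices in $V$ and survive to the end of the block. Let $d$ be the number of core items deleted in the block. At the end, $V$ holds the remaining core items and these new items. It thus has at most $C_4\eps n+d-\gamma j$ free locations.

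If the initial location of a deleted core item is never probed during the block, then it is free at the end. Hence the algorithm probes the initial locations of at least $\gamma j-C_4\eps n$ deleted old items. This number is at least $\gamma j/2$ if $C_0\ge2C_4/\gamma$.

Now condition on the hash functions, the random bits of the algorithm, the situation at the start of the block, and all deletions of new items. The old items that are deleted form a uniformly random sequence of at most $j$ distinct old items. The algorithm learns nothing about the fate of an old item until it probes that item's initial location. Suppose that at most $m/2$ initial locations have been probed. Then the next one belongs to an item deleted in the block with conditional probability at most $2j/m$. By Chernoff's bound, whp the first $\gamma m/8$ probes find fewer than $\gamma j/2$ such locations. So more than $\gamma m/8$ probes are made, and this exceeds $n/C_0$ if $C_0$ is large.
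\end{proof}

\section{Conclusions and Outlook}

For every $k\ge3$, random walk insertion at distance $\eps$ from the load threshold has amortized cost at most $\eps^{-1-o(1)}$. Under the alternating workload no probing algorithm has a smaller exponent. The upper bound uses no information about the allocation other than the fact that its entropy is $O(n)$.

Several questions remain. Our bound is amortized. For filling an empty table without deletions it gives $n\eps^{-1-o(1)}$ moves in total. We do not claim that this is tight, and we expect the true total to be $n\eps^{-o(1)}$. Proving this with our method would require showing that the entropy of the allocation approaches its maximum quickly. We also expect that the factor $\eps^{-o(1)}$ can be removed for the alternating workload. Finally, we have not treated reinsertions of deleted items, sequences much longer than $n$, or locations that hold several items.

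\end{document}
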